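\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{An Elementary Determination of the Pure Quartic Fields $\Q(\sqrt[4]{p})$ with Class Number Divisible by $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu, completing work of Parry and Lemmermeyer, found all primes $p$ for which the class number of $\Q(\sqrt[4]{p})$ is divisible by $4$. We give a short proof of the whole classification without class field theory. It evaluates a genus character on the classes of order $2$ by means of one ternary quadratic equation over $\Q(\sqrt p)$.
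\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, consider the field $K=\Q(\sqrt[4]{p})$, with class group $\Cl_K$ and class number $h_K$. This paper concerns the divisibility of $h_K$ by $2$ and by $4$. The following results are due to Parry \cite{Parry}, except that the case $p\equiv 9\bmod 16$ was completed by Lemmermeyer (see \cite{Monsky}).
\begin{enumerate}
\item[(i)] The $2$-primary part of $\Cl_K$ is cyclic.
\item[(ii)] $h_K$ is even exactly when $p\equiv\pm1\bmod 8$.
\item[(iii)] $2\parallel h_K$ for $p\equiv\pm7\bmod 16$.
\end{enumerate}
Li and Xu \cite{LX} finished the classification with the next two theorems. The ``if'' part of the first was known to Parry.

\begin{thm}[Li--Xu]\label{thm:plus}
For $p\equiv1\bmod 16$, one has $2\parallel h_K$ if and only if $\leg{2}{p}_4=-1$.
\end{thm}

\begin{thm}[Li--Xu]\label{thm:minus}
For $p\equiv-1\bmod 16$, the $2$-primary part of $\Cl_K$ is cyclic of order at least $4$.
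\end{thm}

The proofs in \cite{Monsky} and \cite{LX} pass to a field of degree $8$ and find the parity of its class number. They apply Chevalley's ambiguous class number formula to several extensions and study the units of auxiliary quartic fields. In \cite{LX}, Hasse's norm theorem and Kuroda's class number formula are needed as well. According to \cite{LOXZ}, Lemmermeyer also has an unpublished proof of Theorem~\ref{thm:minus} by genus theory, which we have not seen.

We prove both theorems, together with (i)--(iii), by a direct computation. The $2$-torsion subgroup $\Cl_K[2]$ is generated by a power of a prime above $2$ and by an ideal attached to a solution of
\[x^2-\sqrt p\,y^2=4\eta z^2\]
in $k=\Q(\sqrt p)$, where $\eta$ is a fundamental unit. We evaluate the genus character on this ideal by reducing the equation modulo $x$ if $p\equiv 1\bmod 8$, and modulo $y$ if $p\equiv-1\bmod 16$. No class group or unit group other than those of $k$ and $K$ occurs. Besides two classical facts about $k$, recalled in \S2, we use Dirichlet's theorems on units and on primes in progressions, Hilbert's Theorem 90, quadratic reciprocity, the splitting of primes in $\Q(\zeta_p)$, and the Hilbert symbol of $\Q_2$.

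Testing a genus character on classes of order $2$ is the method of R\'edei \cite{Redei}. It was extended by Yue \cite{Yue} to base fields of odd class number, and applied in that form to other pure quartic fields by Haynou and Taous \cite{HT}. Reducing a ternary equation modulo one of its variables is also a classical device; compare \cite{LW} and \cite[\S4.1]{LX}. Our characters are the ones belonging to the unramified quadratic extensions used in \cite{Monsky} and \cite{LX}. The contribution here is their direct evaluation on the second generator.

The same preliminaries shorten the construction in \cite{LX} of the $4$-Hilbert class field, that is, the unramified cyclic quartic extension of $K$. This complement is not used in the classification, and it is the only place where class field theory enters.

\begin{thm}[Li--Xu]\label{thm:field}
Suppose $p\equiv-1\bmod16$. The field $\Q(\sqrt{2\sqrt p})$ has a totally positive unit $\xi$ whose norm to $k$ is the fundamental unit. For every such $\xi$, the field $K(\sqrt\xi)$ is the $4$-Hilbert class field of $K$.
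\end{thm}

Section 2 describes $\Cl_K[2]$ and treats $p\equiv1\bmod 8$. Section 3 treats $p\equiv-1\bmod 8$.

\section{Preliminaries and the case $p\equiv 1\bmod 8$}

Put $\theta=\sqrt[4]p$. Let $\sigma$ generate $\Gal(K/k)$, let $N=N_{K/k}$, and write $\cN$ for the absolute norm of an ideal. Let $\infty$ be the real embedding of $k$ at which $\sqrt p$ is negative. Norms from $K^\times$ are positive at $\infty$. Let $\eta$ generate the group of units of $k$ that are positive at $\infty$, so that $\co_k^\times=\langle-1,\eta\rangle$.

We use two facts that go back to Gauss and Legendre: \emph{the class number $h$ of $k$ is odd, and $N_{k/\Q}(\eta)=-1$ if $p\equiv1\bmod4$.}

If $p\equiv3\bmod4$, then $2$ ramifies in $k$, and since $h$ is odd we have $(2)=(\varpi)^2$ for some $\varpi\in k$. The unit $\varpi^2/2$ is totally positive and not a square, so it is an odd power of $\eta$. After multiplying $\varpi$ by a unit, we have
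\begin{equation}\label{eq:eta}
\eta=\varpi^2/2,\qquad N_{k/\Q}(\varpi)=\pm2\qquad(p\equiv3\bmod4).
\end{equation}

Exactly one prime $\fl$ of $k$ above $2$ ramifies in $K$. Indeed, if $p\not\equiv1\bmod8$, let $\fl$ be the only prime above $2$. If $p\equiv1\bmod 8$, there are two, with $\sqrt p\equiv1$ and $\sqrt p\equiv-1\bmod 4$ in the respective completions; the first is unramified in $K$, and we let $\fl$ be the second. For odd $p$ the polynomial $(X+1)^2-\sqrt p$ is Eisenstein at $\fl$, and for $p=2$ we have $\fl=(\sqrt p)$. Write $\fl\co_K=\fq^2$ and $\fl^h=(\pi)$. Note that $\cN\fq=2$ if $p\equiv\pm1\bmod8$.

The next proposition is the usual count of genus theory, arranged so as to give generators.

\begin{prop}\label{prop:gen}
The $2$-primary part of $\Cl_K$ is cyclic. If it is nontrivial, then $p\equiv\pm1\bmod8$, and $\Cl_K[2]$ is generated by the classes of $\fq^h$ and of an ideal $\fa$ with the following property. There are nonzero $x,y,z\in\co_k$ such that
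\begin{equation}\label{eq:conic}
x^2-\sqrt p\,y^2=4\eta z^2,\qquad N\fa=(z),\qquad z\text{ is prime to }2pxy.
\end{equation}
\end{prop}

\begin{proof}
Consider the $2$-Selmer group
\[S=\{\alpha\in K^\times:(\alpha)=\fa^2\text{ for some fractional ideal }\fa\}/K^{\times2}.\]
The map $\alpha\mapsto[\fa]$ sends $S$ onto $\Cl_K[2]$, and its kernel is the group of units modulo squares. As $K$ has unit rank $2$, we get $|S|=8\,|\Cl_K[2]|$.

Let $(\alpha)=\fa^2$. Since $(N\fa)^2=(N\alpha)$ and $h$ is odd, $N\fa$ is principal. Since $N\alpha$ is positive at $\infty$, we can choose a generator $z$ of $N\fa$ with
\[N\alpha=\eta^jz^2,\qquad j\in\{0,1\}.\]
This defines a homomorphism $j\colon S\to\Z/2\Z$. If $j(\alpha)=0$, Hilbert's Theorem 90 gives $\alpha/z=\gamma/\sigma\gamma=\gamma^2/N\gamma$ for some $\gamma\in K^\times$, so $\alpha$ is represented in $S$ by some $a\in k^\times$. This $a$ has even valuation at every prime of $k$ unramified in $K$. Hence $a^h$ is a product of a unit, powers of $\pi$ and $\sqrt p=\theta^2$, and a square. Therefore $\ker j$ is generated by $-1,\eta,\pi$. It follows that $|S|\le16$ and $|\Cl_K[2]|\le2$, which proves cyclicity. If $p=2$, we may take $\pi=\theta^2$, so $|S|\le 8$ and $h_K$ is odd.

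Now let $h_K$ be even. Then $|S|=16$, so $S$ is generated by $-1,\eta,\pi$ and an element $\alpha$ with $j(\alpha)=1$. Thus $\Cl_K[2]$ is generated by $[\fq^h]$ and $[\fa]$, where $(\alpha)=\fa^2$. Multiplying $\alpha$ by a square, we make $\fa$ integral and prime to $2p$. The ideal $\fa+\sigma\fa$ is $\sigma$-invariant and has no ramified factor, so it comes from $k$, and its $h$-th power has a generator $b\in k$. Replacing $\alpha$ by $\alpha^h/b^2$, we make $\fa$ prime to $\sigma\fa$ as well. Put
\[x=\alpha+\sigma\alpha,\qquad y=(\alpha-\sigma\alpha)/\theta.\]
These lie in $\co_k$, because $x$ and $\sqrt p\,y^2$ are integral, and $x^2-\sqrt p\,y^2=4N\alpha=4\eta z^2$. They are nonzero because neither $\eta$ nor $-\eta\sqrt p$ is a square in $k$. A prime of $K$ dividing $z$ divides exactly one of $\alpha$ and $\sigma\alpha$, so it divides neither $x$ nor $y$. This proves \eqref{eq:conic}.

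Finally, \eqref{eq:conic} shows that $\eta$ is a square modulo $\sqrt p$. If $p\equiv3\bmod4$, then $\leg2p=1$ by \eqref{eq:eta}. If $p\equiv1\bmod4$, then $\eta^2\equiv N_{k/\Q}(\eta)=-1\bmod\sqrt p$, so $-1$ is a fourth power modulo $p$. In both cases $p\equiv\pm1\bmod8$.
\end{proof}

\begin{lem}\label{lem:test}
$(1)$ If $\chi\colon\Cl_K\to\{\pm1\}$ is a nontrivial character, then $h_K$ is even, and $4\mid h_K$ if and only if $\chi(\fq)=\chi(\fa)=1$.

$(2)$ Every prime $\ell\equiv3\bmod4$ with $\leg p\ell=1$ is the norm of an ideal of $K$.
\end{lem}

\begin{proof}
(1) The quadratic character of a nontrivial cyclic $2$-group kills the element of order $2$ exactly when the group has order at least $4$. Now apply Proposition~\ref{prop:gen}.

(2) Every square modulo $\ell$ is a fourth power, so $X^4-p$ has a simple root modulo $\ell$.
\end{proof}

The following proposition contains Theorem~\ref{thm:plus} and Lemmermeyer's case of (iii).

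\begin{prop}\label{prop:plus}
Let $p\equiv1\bmod8$. Then $h_K$ is even, and $4\mid h_K$ if and only if $p\equiv1\bmod16$ and $\leg2p_4=1$.
\end{prop}

\begin{proof}
For $m$ prime to $p$, put $\psi(m)=m^{(p-1)/4}\bmod p$. Then $\psi(-1)=1$. For an ideal $\fb$ of $K$ prime to $p$, put $\chi(\fb)=\psi(\cN\fb)$. This is $\pm1$, since $\cN\fb$ is the norm of an ideal of $k$ and hence a square modulo $p$. Any $\gamma\in\co_K$ is congruent modulo $\theta$ to an integer $m$, and then $N_{K/\Q}(\gamma)\equiv m^4\bmod p$. So $\chi$ is a character of $\Cl_K$. It is nontrivial by Lemma~\ref{lem:test}(2), applied to a prime $\ell\equiv3\bmod4$ that is a square but not a fourth power modulo $p$.

We have $\chi(\fq)=\psi(2)=\leg2p_4$. By Lemma~\ref{lem:test}(1), it suffices to assume $\psi(2)=1$ and to prove
\begin{equation}\label{eq:value}
\chi(\fa)=(-1)^{(p-1)/8}.
\end{equation}

Let $F$ be the quartic subfield of $\Q(\zeta_p)$. A prime $\lambda\nmid p$ of $k$ splits in $F$ if and only if $\psi(\cN\lambda)=1$. We recall why $F=k(\sqrt{-\eta\sqrt p})$ (cf.\ \cite[Theorem 4]{Monsky}). The only prime ramified in $F/k$ is $(\sqrt p)$, and $h$ is odd, so $F=k(\sqrt{u\sqrt p})$ for a unit $u$. As $F$ is totally real, $-u$ is positive at $\infty$ and negative at the other embedding. Hence $-u$ is an odd power of $\eta$.

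Let $\lambda$ be an odd prime of $k$ dividing $x$. By \eqref{eq:conic}, $\lambda\nmid pyz$ and
\[-\eta\sqrt p\equiv(2\eta z/y)^2\bmod\lambda.\]
So $\lambda$ splits in $F$, and $\psi(\cN\lambda)=1$. As $\psi(-1)=\psi(2)=1$, we obtain $\psi(N_{k/\Q}(x))=1$. Choose $c\in\Z$ with $x\equiv c\bmod\sqrt p$. Then $N_{k/\Q}(x)\equiv c^2\bmod p$, so $c^{(p-1)/2}\equiv1\bmod p$. On the other hand, taking norms to $\Q$ in \eqref{eq:conic} gives
\[c^4\equiv-16\,(\cN\fa)^2\bmod p.\]
Raising this to the power $(p-1)/8$ gives $1=(-1)^{(p-1)/8}\chi(\fa)$, which is \eqref{eq:value}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:minus} and Theorem~\ref{thm:field}}

Together with Propositions~\ref{prop:gen} and~\ref{prop:plus}, the next result proves Theorem~\ref{thm:minus} and completes the proof of (ii) and (iii).

\begin{prop}\label{prop:minus}
Let $p\equiv-1\bmod8$. Then $h_K$ is even, and $4\mid h_K$ if and only if $p\equiv-1\bmod16$.
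\end{prop}

\begin{proof}
Choose $r\in\Z_2$ with $r^2=-p$ and $r\equiv1\bmod4$. The completion $k_\fl$ is $\Q_2(i)$, where $i=\sqrt p/r$. With $w=(1+i)/2$ we have
\[\sqrt p=2rw^2,\qquad N_{k_\fl/\Q_2}(w)=1/2.\]
This time let $\psi(m)=(2r,m)_2$ be the Hilbert symbol of $\Q_2$. It is a character of $\Q_2^\times$, trivial on the nonzero values of $X^2-2rY^2$. Its explicit formula \cite[Chapter III, Theorem 1]{Serre} gives
\[\psi(m)=(-1)^{(m^2-1)/8}\ \text{ for odd }m\in\Z,\qquad \psi(2)=(-1)^{(r^2-1)/8}=(-1)^{(p+1)/8}.\]
Put $\omega=\psi\circ N_{k_\fl/\Q_2}$. For $a,b\in k_\fl$ with conjugates $\bar a,\bar b$, the norm of $a^2-2rb^2$ equals $(a\bar a+2rb\bar b)^2-2r(a\bar b+\bar ab)^2$. Hence
\begin{equation}\label{eq:omega}
\omega(a^2-2rb^2)=1\quad\text{whenever }a^2-2rb^2\ne0.
\end{equation}
Since $N(a+b\theta)=a^2-2r(wb)^2$ for $a,b\in k$, it follows that $\chi(\fb)=\psi(\cN\fb)$ is a character of $\Cl_K$. It is nontrivial by Lemma~\ref{lem:test}(2), applied to a prime $\ell$ with $\ell\equiv3\bmod8$ and $\ell\equiv-1\bmod p$.

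We have $\chi(\fq)=\psi(2)$ and $\chi(\fa)=\omega(z)$. If $p\equiv7\bmod16$, then $\chi(\fq)=-1$, so $2\parallel h_K$ by Lemma~\ref{lem:test}(1).

Let $p\equiv-1\bmod16$. Then $\psi(2)=1$, and it remains to show that $\omega(z)=1$. Now $r\equiv1\bmod8$, so $r=c^2$ with $c\in\Z_2$. Put $s=cwy$ and $t=\varpi z$. By \eqref{eq:eta}, equation \eqref{eq:conic} reads $x^2=2s^2+2t^2$, or equivalently
\[4st=x^2-2(s-t)^2.\]
As $r$ is a square, \eqref{eq:omega} gives $\omega(4st)=1$. But $4st=(4cw\varpi)\,yz$, and $4cw\varpi$ has norm $\pm16c^2$. Therefore
\[\omega(z)=\omega(y).\]
If $\lambda$ is an odd prime of $k$ dividing $y$, then $x^2\equiv2t^2\bmod\lambda$ and $\lambda\nmid t$. So $2$ is a square in $\co_k/\lambda$, which means that $\cN\lambda\equiv\pm1\bmod8$, that is, $\psi(\cN\lambda)=1$. As $\psi(-1)=\psi(2)=1$, we conclude that $\omega(y)=\psi(N_{k/\Q}(y))=1$.
\end{proof}

The classification is now proved. For the complement we keep the above notation, and we follow \cite{LX} in using the dihedral structure of the class field over $k$.

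\begin{proof}[Proof of Theorem~\ref{thm:field}]
By \eqref{eq:eta}, $\eta$ is totally positive, so we may take it to be the fundamental unit greater than $1$. Put $K'=k(\sqrt{2\sqrt p})$. It has the same signature as $K$, and $\fl$ splits in $K'$ because $2\sqrt p=(2cw)^2$ in $k_\fl$. Apply the count of Proposition~\ref{prop:gen} to the Selmer group $S'$ of $K'$. Now $(\sqrt p)$ is the only ramified prime, and $\sqrt p$, $2$ and $\eta$ agree modulo squares of $K'$. So $\ker j=\langle-1,\eta\rangle$ and
\[8\,|\Cl_{K'}[2]|=|S'|\le8.\]
Hence $S'$ consists of classes of units and $j$ is onto. This gives a unit $\xi$ of norm $\eta$. Its two real conjugates have the same sign, so we may take it totally positive.

Let $M$ be the $4$-Hilbert class field of $K$. By uniqueness it is Galois over $k$. Since $h$ is odd, $\sigma$ acts on $\Gal(M/K)$ by inversion. An inertia group at $(\sqrt p)$ has order $2$ and does not lie in $\Gal(M/K)$, so $\Gal(M/k)$ is dihedral of order $8$. The field $L=K(\sqrt2)=K'(\sqrt2)$ is unramified over $K$, since $2=(\theta/(cw))^2$ in $K_\fq$. Thus $K'\subset L\subset M$, and $M/K'$ is biquadratic because $K'\neq K$.

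Suppose that $\beta\in K'^\times$ and $\sqrt\beta\in M$. The extension $M/K'$ is unramified at the real places and at the odd primes. So $\beta$ is totally positive and has even valuation at odd primes. Above $2$, the completion of $K'$ is $\Q_2(i)$, and that of $M$ lies in $\Q_2(i,\sqrt2,\sqrt5)$. As $2$ and $5$ have even valuation in $\Q_2(i)$, so does $\beta$. The classes of such $\beta$ therefore form a subgroup of order $4$ of the totally positive part of $S'$. That part does not contain $-1$, so the two groups coincide.

Thus $\sqrt\xi\in M$ for every $\xi$ as in the theorem. Neither $\xi$ nor $\eta\xi$ is a square in $K'$, since their norms are not squares in $k$. So $\xi$ is not a square in $K'(\sqrt\eta)=L=K(\xi)$, and $M=K(\sqrt\xi)$.
\end{proof}

\end{document}
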